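\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\thick}{thick}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Calabi--Yau dimension at most one]{Higher representation-finite algebras of Calabi--Yau dimension at most one}
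\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a connected $d$-representation-finite algebra over an algebraically closed field. We prove that $\Lambda$ is piecewise hereditary if and only if its Calabi--Yau dimension is at most one, and we classify the algebras with this property for every $d\geq3$. There are one infinite series and thirty further algebras. This extends to all $d$ the classifications obtained for $d=2$ by Iyama--Oppermann and by Jasso, and it replaces their hypotheses on the derived category by a numerical inequality. We also show that every connected twisted $\frac22$-Calabi--Yau algebra of finite global dimension comes from a $\tau^2$-stable tilting complex over a weighted projective line.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, and let $\nu$ and $\tau=\nu[-1]$ denote the Serre functor and the Auslander--Reiten translation of the bounded derived category of an algebra of finite global dimension. This article answers three related questions.
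\begin{enumerate}
\item When is a $d$-representation-finite algebra piecewise hereditary?
\item Which algebras arise in this way?
\item Which algebras $\Lambda$ of finite global dimension satisfy $\tau^2\Lambda\cong\Lambda$?
\end{enumerate}

The questions come from Iyama's higher Auslander--Reiten theory. A $\Lambda$-module $M$ is \emph{$d$-cluster-tilting} if
\begin{align*}
\add M&=\{X\in\mod\Lambda\mid\Ext^i_\Lambda(M,X)=0\text{ for }0<i<d\}\\
&=\{X\in\mod\Lambda\mid\Ext^i_\Lambda(X,M)=0\text{ for }0<i<d\}.
\end{align*}
An algebra of global dimension $d$ with such a module is \emph{$d$-representation-finite} \cite{IO11}. Its basic $d$-cluster-tilting module is unique. We write $N$ for the number of indecomposable summands of this module, and $n$ for the number of simple modules. Herschend and Iyama \cite{HI} proved that a connected $d$-representation-finite algebra satisfies $\nu^\ell\Lambda\cong\Lambda[m]$ for some $\ell>0$ and $m$, and that its \emph{Calabi--Yau dimension} $m/\ell$ equals $d(N-n)/N$.

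An algebra is \emph{piecewise hereditary} if it is derived equivalent to a hereditary abelian category. By Happel's theorem \cite{Hap01}, in the connected case this category can be taken to be $\mod KQ$ for an acyclic quiver $Q$, or $\coh\XX$ for a weighted projective line $\XX$. For $d=2$ both cases are understood. Iyama and Oppermann \cite[Thm.~3.12]{IO13} treated the first, using Ringel's list of selfinjective cluster-tilted algebras \cite{Rin}. Jasso \cite[Thm.~1.1]{Jas} treated the second, and found the tubular types $(2,2,2,2;\lambda)$, $(2,4,4)$ and $(2,3,6)$.

Both classifications assume that the derived category is known in advance. Our first result shows that it can be recognized from the two numbers $n$ and $N$.

\begin{theorem}[see Theorem \ref{thm:criterion}]\label{intro:criterion}
For a connected $d$-representation-finite algebra $\Lambda$, the following are equivalent.
\begin{enumerate}
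\item $\Lambda$ is piecewise hereditary.
\item The Calabi--Yau dimension of $\Lambda$ is at most $1$.
\item $(d-1)N\leq dn$.
\end{enumerate}
If the inequality is strict, then $\Lambda$ is derived equivalent to a Dynkin quiver. If equality holds, then $\Lambda$ is derived equivalent to a weighted projective line of tubular type.
\end{theorem}

Thus the list of Iyama and Oppermann consists of \emph{all} connected $2$-representation-finite algebras with $N<2n$, and Jasso's list consists of \emph{all} those with $N=2n$.

To state the classification for $d\geq3$ we need some notation. Let $A(n,r)$ be the path algebra of the linearly oriented quiver $A_n$ modulo the paths of length $r$. The \emph{replicated algebra} $B^{(k)}$ is the bidiagonal matrix algebra of size $k+1$ with $B$ on the diagonal and the dual bimodule $DB$ below it. We also use the following two $K$-categories.
\begin{itemize}
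\item The category $\R_1$ has vertices $(a,j)$, where $1\leq a\leq5$, $j\in\ZZ$ and $a+j$ is even, and arrows $(a,j)\to(a\pm1,j+1)$. Paths of length two with the same endpoints are equal, and the paths from $(a,j)$ to $(a\pm2,j+2)$ are zero. Let $f\colon\{1,\dots,5\}\to\ZZ$ satisfy $f(a)\equiv a\pmod2$ and $|f(a+1)-f(a)|=1$. We let $\Lambda_f$ be the algebra given by the full subcategory on
\[
\{(a,j)\mid f(a)\leq j<f(6-a)+4\}.
\]
There are ten functions $f$ up to adding an even constant and replacing $f(a)$ by $f(6-a)$.
\item The category $\R_2$ has vertices $j^+$ and $j^-$ for $j\in\ZZ$, where $j^+=j^-$ if $3\mid j$, and arrows $j^\pm\to(j+1)^\pm$. The two paths from $3i$ to $3i+3$ are equal. The paths $(3i-1)^\pm\to3i\to(3i+1)^\mp$ and all paths of length four are zero. For $1\leq r\leq s\leq3$, we let $\Lambda_{r,s}$ be the algebra given by the full subcategory on
\[
\{j^+\mid r\leq j<s+6\}\cup\{j^-\mid s\leq j<r+6\}.
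\]
\end{itemize}

\begin{theorem}[see Theorem \ref{thm:classification}]\label{intro:classification}
Let $d\geq3$. The basic connected $d$-representation-finite algebras satisfying the conditions of Theorem \ref{intro:criterion} are exactly those in Table \ref{table}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{clccc}
\hline\noalign{\smallskip}
$d$&algebras&number&derived type&$(n,N)$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
any&$A(d+1,2)$&1&$A_{d+1}$&$(d+1,d+2)$\\
4&$A(7,3)$&1&$E_7$&$(7,9)$\\
3&$B^{(1)}$, $B$ of type $D_4$&8&$(3,3,3)$&$(8,12)$\\
3&$\Lambda_f$ and $\Lambda_{r,s}$&$10+6$&$(2,3,6)$&$(10,15)$\\
4&$B^{(2)}$, $B$ of type $A_3$&4&$(2,4,4)$&$(9,12)$\\
6&$B^{(4)}=A(10,3)$, $B$ of type $A_2$&1&$(2,3,6)$&$(10,12)$\\
\noalign{\smallskip}\hline
\end{tabular}
\medskip
\caption{The classification for $d\geq3$. Here $B$ runs through all basic algebras derived equivalent to the indicated Dynkin quiver; these are listed in Section \ref{sec:repetitive}. The third column counts isomorphism classes.}\label{table}
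\end{table}

Together with Jasso's theorem, this gives a uniform statement. For $d\geq2$, a weighted projective line of weight type $(p_1,\dots,p_t)$ is derived equivalent to a $d$-representation-finite algebra if and only if it is tubular and $d$ divides $\operatorname{lcm}(p_1,\dots,p_t)$. In particular, type $(3,3,3)$, which is absent for $d=2$, does occur for $d=3$.

Most of the algebras in Table \ref{table} were known to be $d$-representation-finite. The Nakayama algebras appear in work of Vaso \cite{Vas}, the algebras $\Lambda_f$ are among the algebras of type $A$ of Iyama and Oppermann \cite{IO11}, and the replicated algebras are covered by a recent result of Chan, Iyama and Marczinzik \cite[Prop.~3.7]{CIM26}. The main point of Theorem \ref{intro:classification} is that the list is complete.

Chan, Iyama and Marczinzik \cite[Sec.~1]{CIM26} also ask, for each $m$, for a classification of the twisted $\frac m2$-Calabi--Yau algebras, and they record the answer for $m=1$ in finite global dimension. Our third result gives the answer for $m=2$ in finite global dimension.

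\begin{theorem}[see Theorem \ref{thm:22}]\label{intro:22}
Let $\Lambda$ be a basic connected algebra of finite global dimension. Then $\nu^2\Lambda\cong\Lambda[2]$ if and only if $\Lambda$ is the endomorphism algebra of a $\tau^2$-stable tilting complex over a weighted projective line, that is, one of the algebras listed in \cite[Thm.~1.2]{Jas}.
\end{theorem}

To prove Theorem \ref{intro:criterion}, we construct a bounded t-structure whose aisle is closed under $\tau^{-1}$. Serre duality then forces its heart to be hereditary. Aisles closed under the Serre functor were studied by Stanley and van Roosmalen \cite{SvR}, and hereditary fractionally Calabi--Yau categories were classified by van Roosmalen \cite{vR}; here heredity is the conclusion. Our argument applies to every twisted fractionally Calabi--Yau algebra of finite global dimension that is Serre-formal in the sense of \cite{CIM19}, see Theorem \ref{thm:formal}. We do not know whether Serre-formality can be omitted there. For Theorem \ref{intro:classification} we study the stable module category of a cluster-tilting subcategory, an approach that goes back to \cite[Sec.~4]{IO13}; see also \cite[Thm.~8.7]{CDIM}. The explicit lists for $d=2$ are quoted from \cite{IO13,Jas} and are not reproved.

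Throughout, $K$ is an algebraically closed field and $D=\Hom_K(-,K)$. Algebras are finite dimensional over $K$ and, when being classified, basic. Modules are finitely generated right modules. Arrows of a category point in the direction of its morphisms. We identify objects with their isomorphism classes, and for a finite set $J$ of objects we write $\End(J)$ for the endomorphism algebra of their direct sum.

\section{Preliminaries}

\subsection{Calabi--Yau dimension}

Let $\Lambda$ have finite global dimension, and put $\D=\Db(\mod\Lambda)$. We denote the standard t-structure by $(\D^{\leq0},\D^{\geq0})$. The Serre functor satisfies $\nu\Lambda=D\Lambda$ and
\[
\Hom(X,Y)\cong D\Hom(Y,\nu X).
\]
We say that $\Lambda$ is \emph{twisted fractionally Calabi--Yau of dimension} $c=m/\ell$ if $\nu^\ell\Lambda\cong\Lambda[m]$ with $\ell>0$, see \cite{HI}. After passing to a multiple of $(m,\ell)$, we may assume that $\nu^\ell P\cong P[m]$ for every indecomposable projective $P$. The algebra $\Lambda$ is \emph{Serre-formal} \cite{CIM19} if every $\nu^j\Lambda$, $j\in\ZZ$, is a direct sum of shifts of modules.

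For a Dynkin quiver with Coxeter number $h$, the following identities hold on objects of the derived category, see \cite{Hap88}:
\begin{equation}\label{eq:dynkin}
\tau^h=[-2],\qquad\nu^h=[h-2].
\end{equation}
In type $D_4$ we have $\nu^{-3}[2]=\mathrm{id}$ on objects. In type $A_5$, the functor $\nu^{-3}[2]$ acts on the Auslander--Reiten quiver $\ZZ A_5$ as the reflection in the middle row.

\subsection{Piecewise hereditary algebras}

Call an object $T$ of a triangulated category \emph{pretilting} if $\Hom(T,T[k])=0$ for all $k\neq0$. It is \emph{tilting} if in addition $\thick T$ is the whole category. An algebra is \emph{quasi-tilted} if it is the endomorphism algebra of an object of a hereditary abelian category $\HH$ that is tilting in $\Db(\HH)$. Quasi-tilted algebras have global dimension at most $2$ \cite{HRS}.

The next lemma is the standard method of universal extensions; compare \cite{HP}.

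\begin{lemma}\label{lem:univ}
Let $G_a,\dots,G_b$ be objects of a $\Hom$-finite triangulated category, and put $G=\bigoplus G_i$. Suppose that $\Hom(G_i,G_j[k])=0$ unless $(j,k)=(i,0)$ or $(j,k)=(i+1,1)$. Then the extension closure of $\add G$ contains a pretilting object $M$ with $\thick M=\thick G$.
\end{lemma}

\begin{proof}
For $X,Y$ in the extension closure, $\Hom(X,Y[k])=0$ unless $k\in\{0,1\}$. So we only have to remove the extensions of degree one. By induction, let $M'$ be such an object for $G_{a+1},\dots,G_b$. Then $\Hom(M',G_a[k])=0$ for all $k$. Choose a triangle
\[
M''\to E\to G_a\to M''[1]
\]
whose last map is a left $\add(M'[1])$-approximation. The approximation property and $\Hom(M',M'[1])=0$ give $\Hom(E,M'[1])=0$. The triangle also gives $\Hom(M',E[1])=0$ and $\Hom(E,G_a[1])=0$, and hence $\Hom(E,E[1])=0$. Take $M=M'\oplus E$.
\end{proof}

\begin{lemma}\label{lem:pretilting}
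Let $\HH$ be a hereditary abelian $K$-category with finite dimensional $\Hom$ and $\Ext^1$ spaces. Let $T\in\Db(\HH)$ be pretilting, and assume that $\End(T)$ is connected. Then $\End(T)$ has finite global dimension, and it is derived equivalent to an acyclic quiver or to a weighted projective line.
\end{lemma}

\begin{proof}
By \cite{Bru}, $\thick T\simeq\Db(\mathcal W)$, where $\mathcal W=\HH\cap\thick T$ is a hereditary abelian subcategory closed under extensions. Write $T=\bigoplus G_i[i]$ with $G_i\in\mathcal W$. If $\Hom(G_i,G_j[k])\neq0$, then $k=j-i$ and $k\in\{0,1\}$. By Lemma \ref{lem:univ}, the category $\mathcal W$ has a tilting object. Hence $\End(T)$ is derived equivalent to a quasi-tilted algebra, and has finite global dimension. By Happel's theorem \cite[Thm.~3.1]{Hap01}, a connected $\Ext$-finite hereditary category with a tilting object is derived equivalent to $\mod KQ$ or to $\coh\XX$.
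\end{proof}

Recall from \cite{GL} that $\XX$ is \emph{tubular} if its dualizing sheaf has degree zero. The tubular weight types are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Their Grothendieck groups have ranks $6$, $8$, $9$ and $10$, respectively.

\begin{lemma}\label{lem:type}
Let $\Lambda$ be connected and piecewise hereditary. Suppose that $\nu^\ell X\cong X[m]$ for some $0\neq X\in\D$ and $\ell>0$.
\begin{enumerate}
\item If $\Lambda$ is derived equivalent to a Dynkin quiver with Coxeter number $h$, then $m/\ell=1-2/h$.
\item Otherwise $m=\ell$. If moreover $X=\Lambda$, then $\Lambda$ is derived equivalent to a tubular weighted projective line.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:dynkin}. In part (2) we have $\D\simeq\Db(\HH)$, where $\HH$ is $\coh\XX$, or $\mod KQ$ with $Q$ not Dynkin. The $\tau$-orbit of an indecomposable object lies in at most two shifts of $\HH$. Since $\tau^\ell X\cong X[m-\ell]$, we obtain $m=\ell$.

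If $X=\Lambda$, then $\tau$ has finite order on the Grothendieck group. This excludes $\mod KQ$, where the modules $\tau^{-i}P$, for $P$ indecomposable projective and $i\geq0$, have distinct dimension vectors. It also excludes non-tubular $\XX$, where the line bundles $\tau^i\mathcal O$ have distinct degrees.
\end{proof}

\subsection{$d$-representation-finite algebras and $d$-APR tilting}

Let $\Lambda$ be connected of global dimension $d$. Put
\[
F=\nu^{-1}[d],\qquad\U=\add\{F^i\Lambda\mid i\in\ZZ\}\subseteq\D,
\]
and let $\V=\V_\Lambda$ be the category of indecomposable objects of $\U$.

\begin{theorem}\label{thm:known}
The algebra $\Lambda$ is $d$-representation-finite if and only if $D\Lambda\in\U$, if and only if $\nu\,\U=\U$ \cite[Thm.~3.1]{IO13}. In that case the following hold.
\begin{enumerate}
\item \cite{Iya}, \cite[Sec.~2]{IO13} The category $\U$ is $d$-cluster-tilting in $\D$. It equals $\add\{M[di]\mid i\in\ZZ\}$, where $M$ is the $d$-cluster-tilting module. In particular $\U[d]=\U$, and $\Hom(\U,\U[k])=0$ unless $d\mid k$.
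\item \cite[Thm.~1.1]{HI} The algebra $\Lambda$ is twisted fractionally Calabi--Yau of dimension $c=d(N-n)/N$. In particular $0<c<d$.
\item \cite[Thm.~1]{GKO} The category $\U$ is $(d+2)$-angulated. Thus every morphism $u_1\to u_0$ in $\U$ extends to a sequence
\[
u_1[-d]\to u_0[-d]\to u_{d+1}\to\dots\to u_1\to u_0
\]
in $\U$ that is exact under $\Hom(u,-)$ for all $u\in\U$.
\item \cite[Sec.~4]{IO11} If $\Lambda=P\oplus P'$ with $P$ simple projective, then the $d$-APR tilt $FP\oplus P'$ is tilting and has a $d$-representation-finite endomorphism algebra.
\end{enumerate}
\end{theorem}

By (1) and the equality $\nu\,\U=\U$, every $d$-representation-finite algebra is Serre-formal.

Call $I\subseteq\V$ an \emph{upper set} if it has the following two properties:
\begin{itemize}
\item if $u\in I$ and $\Hom(u,v)\neq0$, then $v\in I$;
\item $I$ meets every $F$-orbit in a set of the form $\{F^iu\mid i\geq0\}$.
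\end{itemize}
For an upper set $I$ we put $\Lambda(I)=\End(I\setminus FI)$.

The functor $F^{-1}$ preserves $\D^{\geq0}$ and sends $\Lambda$ to $D\Lambda[-d]$. Hence $\Hom(F^i\Lambda,\Lambda)=0$ for $i>0$. It follows that the indecomposable summands of the objects $F^i\Lambda$, $i\geq0$, form an upper set $I_\Lambda$, and $\Lambda(I_\Lambda)=\Lambda$. An isomorphism $\Lambda\cong\Lambda'$ induces an isomorphism $\V_\Lambda\cong\V_{\Lambda'}$ that commutes with $\nu$ on objects and sends $I_\Lambda$ to $I_{\Lambda'}$.

\subsection{Repetitive categories}\label{sec:repetitive}

The \emph{repetitive category} $\widehat B$ of a basic algebra $B$ consists of one copy of $B$ at each level $i\in\ZZ$. The morphisms from level $i$ to level $i+1$ are given by $DB$, and there are no other morphisms between different levels. The full subcategory on the levels $0,\dots,k$ is $B^{(k)}$. If $B$ has finite global dimension, then Happel's theorem \cite[Ch.~II]{Hap88} gives a triangle equivalence
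\begin{equation}\label{eq:happel}
\stmod\widehat B\simeq\Db(\mod B).
\end{equation}

\begin{lemma}\label{lem:repetitive}
Let $\Lambda$ be $d$-representation-finite. Let $J$ be a finite set of representatives of the $\nu$-orbits in $\V$ such that $\Hom(\nu^iJ,J)=0$ for all $i>0$. Put $B=\End(J)$. Then $\V\cong\widehat B$, with $\nu^iJ$ corresponding to level $i$.
\end{lemma}

\begin{proof}
Serre duality gives $\Hom(J,\nu^iJ)\cong D\Hom(\nu^{i-1}J,J)$. This vanishes for $i\geq2$, and for $i=1$ it is $DB$ as a bimodule.
\end{proof}

The category $\widehat K$ is the linear quiver on $\ZZ$ modulo paths of length two, and $\widehat{KA_2}$ is the same quiver modulo paths of length three. By the usual presentation of repetitive categories \cite{Sch}, $\R_1$ and $\R_2$ are the repetitive categories of the path algebras of
\[
Q_1\colon\ \bullet\to\bullet\leftarrow\bullet\to\bullet\leftarrow\bullet
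\qquad\text{and}\qquad
Q_2\colon\ \bullet\leftarrow\bullet\leftarrow\bullet\to\bullet\to\bullet.
\]

We say that $B$ is \emph{of type} $\Delta$ if it is derived equivalent to a Dynkin quiver with underlying graph $\Delta$. Such an algebra is iterated tilted, representation-finite and simply connected, and its quiver is acyclic \cite{Hap88,AS}. The algebras of type $A_r$ are exactly the gentle algebras whose quiver is a tree with $r$ vertices \cite{AH}. Thus there is one algebra of type $A_2$. There are four of type $A_3$, namely three path algebras and $A(3,2)$.

A representation-finite simply connected algebra with four vertices is either the commutative square or is given by a tree. Removing the gentle trees leaves eight algebras:
\begin{itemize}
\item the four path algebras of type $D_4$;
\item the two algebras with radical square zero on a $D_4$ quiver whose centre is neither a sink nor a source;
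\item $A(4,3)$ and the commutative square.
\end{itemize}
Each of the last four has the same repetitive category as one of the first four. By \eqref{eq:happel}, these eight are exactly the algebras of type $D_4$.

\section{Proofs of the main results}

We begin with a criterion for an algebra to be quasi-tilted. It needs no Calabi--Yau hypothesis.

\begin{proposition}\label{prop:quasitilted}
An algebra $\Gamma$ of finite global dimension is quasi-tilted if and only if $\Hom(\Gamma,\tau^j\Gamma[k])=0$ for all $j\geq0$ and $k<0$.
\end{proposition}

\begin{proof}
Put $\D=\Db(\mod\Gamma)$ and assume the vanishing. It says that $\tau^j\Gamma\in\D^{\geq0}$ for all $j\geq0$. Define
\[
\mathcal X=\{X\in\D\mid\Hom(X,\tau^j\Gamma[k])=0\text{ for all }j\geq0\text{ and }k\leq0\}.
\]
Clearly $\tau^{-1}\mathcal X\subseteq\mathcal X$. We show that $\mathcal X$ is the aisle of a bounded t-structure.

Since $\tau\Gamma=D\Gamma[-1]$, the conditions with $j=1$ say that $X\in\D^{\leq0}$. For such an $X$ the conditions with $k<0$ hold automatically, and
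\[
\Hom(X,\tau^j\Gamma)=\Hom_\Gamma(H^0X,H^0(\tau^j\Gamma)).
\]
Therefore $\mathcal X=\{X\in\D^{\leq0}\mid H^0X\in\mathcal T\}$, where
\[
\mathcal T=\{Y\in\mod\Gamma\mid\Hom_\Gamma(Y,H^0(\tau^j\Gamma))=0\text{ for all }j\geq0\}.
\]
The class $\mathcal T$ is closed under quotients and extensions. As $\mod\Gamma$ is a length category, it is part of a torsion pair $(\mathcal T,\mathcal F)$. So $\mathcal X$ is the aisle of the bounded t-structure obtained by tilting at this torsion pair \cite[Ch.~I]{HRS}. Its heart $\HH$ contains $\mathcal F[1]$. Taking $j=0$ shows that $\Gamma\in\mathcal F$, and thus $\Gamma[1]\in\HH$.

Let $X,Y\in\HH$ and $k\geq2$. Then $\tau^{-1}Y[k-1]\in\mathcal X[1]$, so Serre duality gives
\[
\Hom(X,Y[k])\cong D\Hom(\tau^{-1}Y[k-1],X)=0.
\]
The group $\Ext^2_\HH(X,Y)$ embeds in $\Hom(X,Y[2])$, so $\HH$ is hereditary. The realization functor $\Db(\HH)\to\D$ then induces isomorphisms on all $\Ext$ groups between objects of $\HH$, and is an equivalence \cite[Sec.~3.1]{BBD}. Hence $\Gamma[1]$ is a tilting object of $\HH$, with endomorphism algebra $\Gamma$.

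Conversely, suppose that $\Gamma$ is a tilting object of a hereditary category $\HH$. For $X,Y\in\HH$ and $k\geq1$ we have $\Hom(Y[k],\tau X)\cong D\Hom(X,Y[k+1])=0$. Thus $\tau$ preserves the complexes over $\HH$ with cohomology in non-negative degrees, and the vanishing follows.
\end{proof}

To apply the criterion we need a suitable tilting complex. We find it by averaging cohomological degrees along the orbits of the Serre functor.

\begin{lemma}\label{lem:phase}
Let $\Lambda$ be a Serre-formal algebra of finite global dimension that is twisted fractionally Calabi--Yau of dimension $c$. Let $\mathcal S$ be the set of objects $\nu^jP[k]$, where $P$ is indecomposable projective and $j,k\in\ZZ$. There is a function $\varphi\colon\mathcal S\to\QQ$ such that
\[
\varphi(x[1])=\varphi(x)+1,\qquad\varphi(\nu x)=\varphi(x)+c,
\]
and such that $\Hom(x,y)\neq0$ implies $\varphi(x)\leq\varphi(y)\leq\varphi(x)+c$.
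\end{lemma}

\begin{proof}
Each $x\in\mathcal S$ has the form $X[e(x)]$ for a module $X$ and a unique integer $e(x)$. If $\Hom(x,y)\neq0$, then $e(x)\leq e(y)$. Choose $\ell>0$ and $m$ such that $\nu^\ell x\cong x[m]$ for all $x\in\mathcal S$, and put
\[
\varphi(x)=\frac1\ell\sum_{i=0}^{\ell-1}e(\nu^ix).
\]
The two equalities are immediate. Since $\nu$ is an equivalence, $\Hom(x,y)\neq0$ implies $\varphi(x)\leq\varphi(y)$. It also implies $\Hom(y,\nu x)\neq0$, which gives the upper bound.
\end{proof}

We call $\varphi(x)$ the \emph{phase} of $x$.

\begin{theorem}\label{thm:formal}
Let $\Lambda$ be a connected Serre-formal algebra of finite global dimension that is twisted fractionally Calabi--Yau of dimension $c$. Then $\Lambda$ is piecewise hereditary if and only if $c\leq1$. It is derived equivalent to a Dynkin quiver if $c<1$, and to a tubular weighted projective line if $c=1$.
\end{theorem}

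\begin{proof}
By Lemma \ref{lem:type}, it suffices to prove that $c\leq1$ implies that $\Lambda$ is piecewise hereditary.

Write $\Lambda=\bigoplus\Lambda_i$, where $\Lambda_i$ collects the indecomposable projectives with phase in $[i,i+1)$. Since $c\leq1$, we have $\Hom(\Lambda_i,\Lambda_j)=0$ unless $j\in\{i,i+1\}$. Hence the objects $G_i=\Lambda_i[-i]$ satisfy the hypothesis of Lemma \ref{lem:univ}. We obtain a tilting complex $M$ in the extension closure of $\add G$, where $G=\bigoplus G_i$.

Let $x,y$ be indecomposable summands of $G$. Their phases lie in $[0,1)$. For $j\geq0$ and $k<0$ we have
\[
\varphi(\tau^jy[k])=\varphi(y)+j(c-1)+k<0\leq\varphi(x),
\]
and so $\Hom(x,\tau^jy[k])=0$. Passing to extensions gives $\Hom(M,\tau^jM[k])=0$. By Proposition \ref{prop:quasitilted}, the algebra $\End(M)$ is quasi-tilted, and it is derived equivalent to $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:criterion}
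A connected $d$-representation-finite algebra is piecewise hereditary if and only if its Calabi--Yau dimension is at most $1$, if and only if $(d-1)N\leq dn$. Strict inequality corresponds to Dynkin type, and equality to tubular type.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}, the algebra is Serre-formal and has Calabi--Yau dimension $d(N-n)/N$. Apply Theorem \ref{thm:formal}.
\end{proof}

\begin{theorem}\label{thm:22}
Let $\Lambda$ be connected of finite global dimension. Then $\nu^2\Lambda\cong\Lambda[2]$ if and only if $\Lambda$ is the endomorphism algebra of a $\tau^2$-stable tilting complex over a weighted projective line. In this case $\Lambda$ is quasi-tilted.
\end{theorem}

\begin{proof}
The condition $\nu^2\Lambda\cong\Lambda[2]$ means that $\tau^2\Lambda\cong\Lambda$, so one implication is clear. If the condition holds, then every $\tau^j\Lambda$ is isomorphic to $\Lambda$ or to $D\Lambda[-1]$. By Proposition \ref{prop:quasitilted}, $\Lambda$ is quasi-tilted. Lemma \ref{lem:type} gives $\D\simeq\Db(\coh\XX)$, and the image of $\Lambda$ is a $\tau^2$-stable tilting complex.
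\end{proof}

We turn to the classification. For a $d$-representation-finite algebra, Lemma \ref{lem:phase} defines phases on $\V$, and $\varphi(Fu)=\varphi(u)+d-c$. There are finitely many $F$-orbits, so every bounded interval contains the phases of only finitely many objects of $\V$. Moreover, every upper set $I$ differs from $\{u\mid\varphi(u)\geq0\}$ by a finite set. Since $\Hom(u,\nu u)\neq0$, the set $I$ meets each $\nu$-orbit in a set of the form $\{\nu^iu\mid i\geq0\}$. Consequently Lemma \ref{lem:repetitive} applies to $J=I\setminus\nu I$.

The next proposition shows that only finitely many repetitive categories have to be considered.

\begin{proposition}\label{prop:cases}
Let $d\geq3$, and let $\Lambda$ be a connected $d$-representation-finite algebra of Calabi--Yau dimension $c\leq1$. Put
\[
J=\{u\in\V\mid0\leq\varphi(u)<c\},\qquad B=\End(J).
\]
Then $\V\cong\widehat B$, and $B$ is of Dynkin type $\Delta$. If $h$ is the Coxeter number of $\Delta$, then
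\begin{equation}\label{eq:c}
c=\frac{2d(h-1)}{(d+2)h}.
\end{equation}
The pair $(d,\Delta)$ is one of
\[
(d,A_1),\quad(4,A_2),\quad(6,A_2),\quad(4,A_3),\quad(3,D_4),\quad(3,A_5).
\]
\end{proposition}

\begin{proof}
Lemmas \ref{lem:phase} and \ref{lem:repetitive} give $\V\cong\widehat B$. The category $\V$ is connected, because $\Lambda$ is connected and $\Hom(\Lambda,F\Lambda)\cong\Ext^d_\Lambda(D\Lambda,\Lambda)\neq0$. Hence $B$ is connected.

Suppose that $u,v\in J$ and $\Hom(u,v[k])\neq0$. Then $d\mid k$, and comparing phases gives $-c<k<2c$. Thus $k=0$, and the direct sum of the objects of $J$ is pretilting. By Theorem \ref{thm:criterion} and Lemma \ref{lem:pretilting}, $B$ is piecewise hereditary of finite global dimension. In particular $\stmod\V\simeq\Db(\mod B)$ by \eqref{eq:happel}.

Write $\Sigma$ and $\Se$ for the suspension and the Serre functor of $\stmod\V$. For $u\in\V$, let $S_u$ be the simple top of the projective module $P_u=\Hom(-,u)$. It is not projective, since $\Hom(\nu^{-1}u,u)\neq0$. Thus the $S_u$ are non-zero in the stable category, with no non-zero morphisms between distinct ones. We claim that
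\begin{equation}\label{eq:simples}
S_{\nu u}\cong\Se\Sigma S_u,\qquad S_{u[d]}\cong\Sigma^{d+2}S_u.
\end{equation}
The Nakayama functor of $\mod\V$ sends $P_u$ to $D\Hom(u,-)\cong P_{\nu u}$, and it induces $\Se\Sigma$ on the stable category. This proves the first formula. For the second, apply Theorem \ref{thm:known}(3) to a projective presentation of $S_{u[d]}$. We obtain an exact sequence
\[
0\to S_u\to P_{u_{d+1}}\to\dots\to P_{u_0}\to S_{u[d]}\to0,
\]
as required.

Choose $\ell>0$ and $m$ with $d\mid m$ and $\nu^\ell u\cong u[m]$ for all $u\in\V$. By \eqref{eq:simples}, we have $\Se^\ell S_u\cong\Sigma^{m'}S_u$, where
\[
\frac{m'}{\ell}=\frac{c(d+2)}d-1\leq\frac2d<1.
\]
Lemma \ref{lem:type} shows that $B$ is of Dynkin type and that $m'/\ell=1-2/h$. This gives \eqref{eq:c}. The inequality $c\leq1$ now reads
\[
(d-2)(h-2)\leq4.
\]

If $h=2$, then $\Delta=A_1$. Let $h\geq3$. By \eqref{eq:simples}, the set of simple modules is stable under $\Sigma^{d+2}$. It is also stable under $(\Se\Sigma)^h$, which acts on objects as $\Sigma^{2h-2}$. Suppose that $d+2$ and $2h-2$ are coprime. Then this set is stable under $\Sigma$, and hence under $\Se$. There is a non-zero morphism $S_u\to\Se S_u$, so $\Se S_u\cong S_u$. By Lemma \ref{lem:type}(1) this forces $h=2$, a contradiction.

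We have therefore excluded $(d,h)=(3,3),(3,4),(3,5),(5,3)$. The remaining solutions of the inequality are $(4,3)$, $(6,3)$, $(4,4)$ and $(3,6)$. The Dynkin diagrams with $h=3$, $4$ and $6$ are, respectively, $A_2$; $A_3$; and $D_4$, $A_5$.
\end{proof}

In the last four cases of the proposition we have $c=1$. The autoequivalence $\theta=\nu^{-d}[d]$ then preserves $\V$ and its phases. By definition and by \eqref{eq:simples},
\begin{equation}\label{eq:theta}
F=\nu^{d-1}\theta,\qquad S_{\theta u}\cong\Se^{-d}\Sigma^2S_u.
\end{equation}

\begin{proposition}\label{prop:necessary}
Every algebra $\Lambda$ as in Proposition \ref{prop:cases} occurs in the second column of Table \ref{table}, with the same value of $d$.
\end{proposition}

\begin{proof}
We keep the notation above and put $I=I_\Lambda$.

\emph{Cases $(d,A_1)$ and $(4,A_2)$.} Let $r\in\{1,2\}$ be the rank of $\Delta$. Then $\V$ is the linear quiver on $\ZZ$ modulo paths of length $r+1$, and $\nu$ is translation by $r$. The automorphism $F$ is translation by some $t$. Comparing phases in $F^ru=\nu^tu$ gives $r(d-c)=tc$. By \eqref{eq:c}, we have $t=d+1$ in the first case and $t=7$ in the second. The set $I$ is a half-line, so $\Lambda$ is $A(d+1,2)$ or $A(7,3)$.

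\emph{Cases $(6,A_2)$, $(4,A_3)$ and $(3,D_4)$.} Here $\Se^{-d}\Sigma^2$ is the identity on objects. By \eqref{eq:theta}, $F=\nu^{d-1}$ on the objects of $\V$. Put $B'=\End(I\setminus\nu I)$. Lemma \ref{lem:repetitive} gives $\V\cong\widehat{B'}$ and
\[
\Lambda=\End(I\setminus\nu^{d-1}I)\cong B'^{(d-2)}.
\]
The quiver of $\V\cong\widehat B$ has no oriented cycles, so $B'$ has finite global dimension. By \eqref{eq:happel}, $B'$ is derived equivalent to $B$, and so is of type $\Delta$.

\emph{Case $(3,A_5)$.} Now $\Se^{-3}\Sigma^2$ is the reflection of $\ZZ A_5$. Thus $\theta$ induces an automorphism of $B$ whose square fixes all vertices.

This automorphism moves some vertex. Otherwise all the $S_u$ would lie in the middle row of $\ZZ A_5$. They form five orbits under $\Se\Sigma$, which acts as the $(-5)$th power of the translation of $\ZZ A_5$. They would therefore fill that row. But there is a non-zero morphism between two consecutive objects of the middle row, a contradiction.

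The algebra $B$ is a gentle tree with five vertices. An automorphism of an oriented tree fixes a vertex. Hence there is a fixed vertex $v$ with two incident arrows that are exchanged by $\theta$. Suppose that both end in $v$; the other case is dual. No further arrow ends in $v$. An arrow starting in $v$ composes to zero with exactly one of the two, so it is not fixed by $\theta$. This leaves two possibilities.
\begin{enumerate}
\item[(i)] Two arrows end in $v$ and two start in $v$. There is one such gentle algebra.
\item[(ii)] The quiver is a line with centre $v$, and its two halves are exchanged by $\theta$. The centre is a sink or a source. The two arrows of each half either do not compose, or have zero composite, or have non-zero composite. This gives six algebras.
\end{enumerate}
Each of these seven algebras has just one non-trivial symmetry of its vertices.

The four algebras in (ii) with no non-zero path of length two are the full subcategories $\{(a,f(a))\}$ of $\R_1$ with $f(a)=f(6-a)$. The other three algebras are the full subcategories $\{j^\pm\mid r\leq j<r+3\}$ of $\R_2$, for $r=1,2,3$. In each case the subcategory can be taken as level zero of the repetitive category. Since $\theta$ commutes with $\nu$, we conclude that one of the following holds:
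\begin{equation}\label{eq:actions}
\begin{aligned}
\V&\cong\R_1,&\nu(a,j)&=(a,j+2),&F(a,j)&=(6-a,j+4);\\
\V&\cong\R_2,&\nu(j^\pm)&=(j+3)^\pm,&F(j^\pm)&=(j+6)^\mp.
\end{aligned}
\end{equation}

The upper sets of $\R_1$ are the sets $\{(a,j)\mid j\geq f(a)\}$, with $f$ as in the introduction. Up to a power of $\nu$ and the exchange of signs, the upper sets of $\R_2$ are the sets
\[
\{j^+\mid j\geq r\}\cup\{j^-\mid j\geq s\},\qquad1\leq r\leq s\leq3.
\]
Removing $FI$ from $I$ gives $\Lambda_f$ and $\Lambda_{r,s}$, respectively.
\end{proof}

It remains to show that all these algebras occur. The first assertion of the next proposition is a special case of \cite[Prop.~3.7]{CIM26}. We give a proof by tensor products, in the spirit of \cite{Lad}, because we also need the second assertion.

\begin{proposition}\label{prop:replicated}
Let $d\geq3$, and let $B$ be a connected algebra of finite global dimension with $\nu_B^dB\cong B[2]$. Then $\Lambda=B^{(d-2)}$ is $d$-representation-finite of Calabi--Yau dimension $1$. Moreover, $\V_\Lambda\cong\widehat B$, where $I_\Lambda$ consists of the non-negative levels, and $\theta$ permutes level zero as $\nu_B^{-d}[2]$ permutes the indecomposable projective $B$-modules.
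\end{proposition}

\begin{proof}
Let $A$ be the path algebra of the linearly oriented quiver $A_{d-1}$, and let $E$ be its simple injective module. The modules $\tau_A^iE$, $0\leq i\leq d-2$, are the simple $A$-modules. Hence the objects $E_i=\nu_A^iE=\tau_A^iE[i]$, $0\leq i\leq d-2$, generate $\Db(\mod A)$. Furthermore, $\Hom(E_i,E_j[k])$ is $K$ if $k=0$ and $j\in\{i,i+1\}$, and is zero otherwise. By \eqref{eq:dynkin}, $\nu_A^dE\cong E[d-2]$.

In $\Db(\mod(B\otimes_KA))$, put
\[
X=B\otimes_KE,\qquad T=\bigoplus_{i=0}^{d-2}\nu^iX=\bigoplus_{i=0}^{d-2}\nu_B^iB\otimes_KE_i.
\]
Then $\nu^dX\cong X[d]$, and $T$ generates the derived category. By the K\"unneth formula, $T$ is tilting, and $\Hom(\nu^iX,\nu^jX)=0$ for $0\leq i,j\leq d-2$ unless $j\in\{i,i+1\}$. As in Lemma \ref{lem:repetitive}, we get $\End(T)\cong B^{(d-2)}$. We identify $T$ with $\Lambda$.

The summands of $D\Lambda=\nu T$ that do not lie in $\add T$ are those of $\nu^{d-1}X\cong FX$. Thus for $k>0$ we have
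\[
\Ext^k_\Lambda(D\Lambda,\Lambda)\cong\Hom(\nu^{-1}X[d],T[k])\cong D\Hom(T[k-d],X).
\]
This is non-zero exactly when $k=d$. As $\Lambda$ has finite global dimension, that dimension is $d$. Also $D\Lambda\in\add(T\oplus FT)$, so $\Lambda$ is $d$-representation-finite by Theorem \ref{thm:known}. Its Calabi--Yau dimension is $1$ because $\nu^dT\cong T[d]$.

Finally, $I_\Lambda$ consists of the indecomposable summands of the objects $\nu^iX$ with $i\geq0$. Lemma \ref{lem:repetitive} gives $\V_\Lambda\cong\widehat B$. For a projective $B$-module $P$ we have $\theta(P\otimes_KE)\cong\nu_B^{-d}P[2]\otimes_KE$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:apr}
Let $\Lambda$ be a connected $d$-representation-finite algebra such that the quiver of $\V$ has no oriented cycles. For every upper set $I$, the direct sum of the objects of $I\setminus FI$ is tilting, and $\Lambda(I)$ is $d$-representation-finite.
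\end{lemma}

\begin{proof}
After applying a power of $F$, we may assume that $I\subseteq I_\Lambda$. The difference is finite, and the assertion holds for $I_\Lambda$. Suppose that it holds for an upper set $I'\supsetneq I$. Among the objects of $I'\setminus I$ of least phase, choose an object $u$ that receives no non-zero morphism from any of the others.

Since $I$ is an upper set, $u$ receives no non-zero morphism from $I'\setminus\{u\}$, and $F^{-1}u\notin I'$. Thus $u$ corresponds to a simple projective $\Lambda(I')$-module. The set $I'\setminus\{u\}$ is an upper set containing $I$. Passing to it replaces the summand $u$ by $Fu$, which is a $d$-APR tilt. The result follows by induction from Theorem \ref{thm:known}(4).
\end{proof}

\begin{theorem}\label{thm:classification}
Let $d\geq3$. A basic connected algebra is $d$-representation-finite of Calabi--Yau dimension at most $1$ if and only if it occurs in Table \ref{table} for this value of $d$. The numbers of isomorphism classes and the derived types are as stated there.
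\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:necessary}. We prove the converse and determine the derived types.

The algebras $A(d+1,2)$ and $A(7,3)$ have global dimensions $d$ and $4$. In both, a direct computation shows that $F$ sends every non-injective indecomposable projective module to an injective module. They are therefore $d$- and $4$-representation-finite, with cluster-tilting module $\Lambda\oplus D\Lambda$; see also \cite{Vas}. Their Calabi--Yau dimensions are $d/(d+2)$ and $8/9$. By Theorem \ref{thm:criterion} and Lemma \ref{lem:type}, they are of Dynkin type with Coxeter numbers $d+2$ and $18$. Their ranks then identify the types as $A_{d+1}$ and $E_7$.

If $B$ is of type $D_4$, $A_3$ or $A_2$, then $\nu_B^dB\cong B[2]$ for $d=3$, $4$ or $6$, respectively. So Proposition \ref{prop:replicated} applies. It also applies, with $d=3$, to $KQ_1$ and $KQ_2$. Indeed, both orientations are symmetric, so the reflection of $\ZZ A_5$ permutes their indecomposable projectives. This realizes both lines of \eqref{eq:actions}. By Lemma \ref{lem:apr}, all the algebras $\Lambda_f$ and $\Lambda_{r,s}$ are $3$-representation-finite of Calabi--Yau dimension $1$. By Theorem \ref{thm:criterion}, all the algebras in this paragraph are of tubular type and have $N=dn/(d-1)$. The weight type is determined by $n$.

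Finally, an algebra $\Lambda$ determines the pair $(\V_\Lambda,I_\Lambda)$. Hence $B^{(d-2)}$ determines $B=\End(I_\Lambda\setminus\nu I_\Lambda)$, and Section \ref{sec:repetitive} gives the numbers $8$, $4$ and $1$. The quivers of $\R_1$ and $\R_2$ are not isomorphic. For each of them, the automorphism group of the quiver is generated by $\nu$ and $\theta$. Thus the isomorphism classes of algebras correspond to the orbits of upper sets under $\nu$ and $\theta$. Modulo $\nu$, the category $\R_1$ has sixteen upper sets, of which four are fixed by $\theta$. The category $\R_2$ has nine, of which three are fixed. This gives ten and six algebras, respectively.
\end{proof}

\end{document}
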